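\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Ex{\mathbb E}
\def\pp{\mathbf p}
\def\qq{\mathbf q}
\def\vv{\mathbf v}
\def\MM{\mathbf M}
\def\eps{\epsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bfseries #1:} }{\hfill$\Box$\par\vspace{.4cm}}

\begin{document}

\title{\bfseries The Iterated Prisoner's Dilemma: The Good Strategies of Every Memory Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akin showed that two inequalities characterize the good memory-one strategies for the iterated Prisoner's Dilemma. We give the corresponding characterization of all memory-$n$ strategies, for every $n$ and all payoffs, and prove that it is the unique minimal one. Each inequality comes from a pure reply of the opponent, and the list of replies does not depend on the payoffs. No inequality can be omitted, and each of the polynomials involved must occur as a factor in any other polynomial description. For memory two there are exactly $2043$ inequalities. For large $n$ their number lies between $2^{0.95\cdot 4^n}$ and $2^{4^n}$. With discounting, the analogous list is minimal exactly when the discount factor exceeds an explicit threshold. The good strategies always form a contractible set, which is convex only for $n=1$.
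\end{abstract}

\section{The Iterated Prisoner's Dilemma with Memory $n$}

In each round two players, X and Y, choose independently between cooperation, $c$, and defection, $d$. The set of outcomes is $\Omega=\{cc,cd,dc,dd\}$, with the play of X always written first. In this order X receives $R,S,T,P$ and Y receives $R,T,S,P$, where
\begin{equation}\label{pd}
T>R>P>S\qquad\mbox{and}\qquad 2R>T+S.
\end{equation}

Fix $n\geq1$. A \emph{state} is a word $h\in H=\Omega^n$ which lists the last $n$ outcomes, oldest first. We write $h^+$ for $h$ with its oldest outcome deleted, so that the outcome $z$ takes $h$ to $h^+z$. A \emph{memory-$n$ plan} for X is a vector $\pp\in[0,1]^H$, where $p_h$ is the probability that he plays $c$ at the state $h$. His opponent may use a \emph{general plan}, which is any pure or mixed response to the entire history. Put
\[
o=(cc)^n,\qquad e=(cc)^{n-1},\qquad E=\{ze: z\in\Omega,\ z\neq cc\}.
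\]
Thus, $o$ is the state of full cooperation, and it can be entered only from the three states of $E$. The plan $\pp$ is \emph{agreeable} when $p_o=1$. We call it \emph{interior} when, in addition, $0<p_h<1$ for all $h\neq o$.

An initial state and the two plans determine a random sequence of states $h^0,h^1,\dots$. A \emph{limit distribution} $\vv$ is a limit point of the Cesaro averages of their distributions. The payoffs $s_X,s_Y$ are the $\vv$-expectations of the payoffs from the most recent outcome. Define
\[
r(cc)=0,\qquad r(cd)=T-R,\qquad r(dc)=S-R,\qquad r(dd)=P-R,
\]
and let $r(h)$ be the value of $r$ at the last outcome of $h$. Then $s_Y-R=\sum_h v_h\,r(h)$. The following notions are those of Akin [1].

\begin{df}\label{good}
An agreeable plan $\pp$ is \emph{of Nash type} if $s_Y\leq R$ for every initial state, every general plan for Y and every associated limit distribution. It is \emph{good} if, for all of these, $s_Y\geq R$ implies $s_X=s_Y=R$.
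\end{df}

Much of the later literature speaks of \emph{partner strategies}. The main theorem of [1] settles the case $n=1$. An agreeable plan other than $Repeat=(1,1,0,0)$ is of Nash type iff
\begin{equation}\label{akin}
(T-R)p_{dd}\leq(R-P)(1-p_{cd}),\qquad (T-R)p_{dc}\leq(R-S)(1-p_{cd}),
\end{equation}
and it is good iff both inequalities are strict. An observation of Hilbe, recorded in [1], reads these as tests by two opponents. One always defects, and the other defects only after $cc$.

Hilbe, Traulsen and Sigmund [6] extended (\ref{akin}) to discounted payoffs. For longer memory, Hilbe, Martinez-Vaquero, Chatterjee and Nowak [4] analyzed particular families of plans. Stewart and Plotkin [13] obtained conditions which still contain the long run frequencies produced by the opponent. The closest work to ours is that of Glynatsi, Akin, Nowak and Hilbe [3] on the \emph{reactive} plans, which ignore the past plays of X. They found explicit conditions for $n=2,3$, and for all $n$ when the plan merely counts defections. Lesigang, Hilbe and Glynatsi [7], [8] have further results on reactive plans in additive games.

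For an arbitrary memory-$n$ plan it is known that Y has a best reply among the $2^{4^n}$ pure memory-$n$ plans; see Press and Dyson [11] and Levinsk\'y, Neyman and Zelen\'y [9]. For $n=1$ that gives sixteen replies, and the content of (\ref{akin}) is that two of them suffice. We will determine, for every $n$, exactly which replies matter.

A \emph{move} of Y is a pair $(h,b)$ with $h\in H$ and $b\in\{c,d\}$. Its \emph{successors} are the states $h^+\,cb$ and $h^+\,db$, except that for $h=o$ only the first is a successor. A pure plan $\qq:H\to\{c,d\}$ for Y defines a directed graph $G_\qq$ on $H$, with an edge from $h$ to each successor of $(h,q(h))$. A \emph{terminal set} of a graph, or of a Markov matrix, is a minimal nonempty set of states which no edge leaves.

\begin{df}\label{test}
A \emph{probe} is a pure plan $\qq$ which has $q(o)=d$ and is constant on $E$. A \emph{test} is a pair $\tau=(C,\qq|_C)$, where $\qq$ is a probe and $C$ is a terminal set of $G_\qq$. The number of tests is denoted $N_n$.
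\end{df}

This definition involves neither the payoffs nor $\pp$. Given an agreeable $\pp$, a test determines a Markov matrix $\MM_\tau(\pp)$ on $C$, which moves from $h$ to $h^+\,c\,q(h)$ with probability $p_h$ and to $h^+\,d\,q(h)$ with probability $1-p_h$. For $J\subset C$ define the polynomials
\begin{equation}\label{D}
D_{\tau,J}(\pp)=\sum_{h\in J}r(h)\,\det\,(I-\MM_\tau(\pp))_{J\setminus\{h\}},\qquad D_\tau=D_{\tau,C}.
\end{equation}
The subscript selects a principal submatrix, and the empty determinant is $1$. When $J$ is a terminal set of $\MM_\tau(\pp)$, these minors are positive and proportional to the stationary distribution on $J$. So $D_{\tau,J}(\pp)$ is then a positive multiple of $s_Y-R$ for play within $J$, as in the determinant formula of [11]. When $\pp$ is interior the only terminal set is $C$.

\begin{theo}\label{A}
An agreeable memory-$n$ plan $\pp$ is of Nash type iff $D_{\tau,J}(\pp)\leq0$ for every test $\tau$ and every terminal set $J$ of $\MM_\tau(\pp)$. It is good iff all of these inequalities are strict. In particular, an interior plan is of Nash type iff
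\begin{equation}\label{main}
D_\tau(\pp)\leq 0\qquad\mbox{for every test }\tau,
\end{equation}
and it is good iff $D_\tau(\pp)<0$ for every test $\tau$.
\end{theo}

For $n=1$ the two probes are Hilbe's two opponents, with terminal sets $\{cd,dd\}$ and $\{cc,cd,dc\}$, and (\ref{main}) is (\ref{akin}).

Our main result is that nothing further can be removed, whatever the payoffs. By a \emph{trial} we mean a plan for Y of any finite memory, pure or mixed, together with an initial history. It \emph{exposes} $\pp$ if it yields $s_Y>R$.

\begin{theo}\label{B}
Let $n\geq1$ and let the payoffs satisfy (\ref{pd}).
\begin{itemize}
\item[(a)] For every test $\tau$ there is an interior plan $\pp$ with $D_\tau(\pp)>0$ and $D_{\tau'}(\pp)<0$ for all other tests $\tau'$.
\item[(b)] The polynomials $D_\tau$ are irreducible and no two are proportional. Suppose that the interior good plans, or the interior plans of Nash type, are described by a Boolean combination of sign conditions on nonzero polynomials $g_1,\dots,g_m$ in the variables $p_h$, $h\neq o$. Then every $D_\tau$ divides some $g_i$.
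\item[(c)] The least size of a family of trials which exposes every interior plan not of Nash type is $N_n$.
\end{itemize}
\end{theo}

\begin{theo}\label{C}
We have $N_1=2$, $N_2=2043$ and
\[
14^{\,(1-\eta_n)4^{n-1}}\ \leq\ N_n\ \leq\ 2^{\,4^n-3},\qquad\mbox{where }\eta_n\to0.
\]
\end{theo}

Since $14^{1/4}>2^{0.95}$, for large $n$ the number of inequalities needed exceeds the $0.95$ power of the number of all pure plans.

The next three sections prove these theorems in order. Section 5 treats discounted payoffs, and Section 6 describes the shape of the set of good plans.

\section{Good Plans and the Collapsed Game}

We will use the customary inequalities of dynamic programming; see Puterman [12]. To allow for later use we include a parameter $\delta\in(0,1]$, which equals $1$ in this section. For $u:H\to\R$, $w\in\Omega^{n-1}$ and $z\in\Omega$ put
\[
U(w,z)=r(z)+\delta\,u(wz).
\]
The \emph{slack} of the move $(h,b)$, with respect to $\pp$ and $u$, is
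\begin{equation}\label{slack}
\sigma(h,b)=u(h)-p_h\,U(h^+,cb)-(1-p_h)\,U(h^+,db).
\end{equation}
Let $b^k$ be the play of Y at $h^k$. Whatever her plan,
\begin{equation}\label{step}
\Ex\,\sigma(h^k,b^k)=\Ex\,[\,u(h^k)-\delta u(h^{k+1})-r(h^{k+1})\,].
\end{equation}
The next lemma is the telescoping argument of [5] and [1]. Ueda [14] gave a version of that argument for longer memory.

\begin{lem}\label{tele}
For any limit distribution $\vv$ there is a distribution $\mu$ on the moves, with $\mu(h,c)+\mu(h,d)=v_h$, such that for every $u$
\begin{equation}\label{id}
s_Y-R=-\sum_{h,b}\mu(h,b)\,\sigma(h,b).
\end{equation}
\end{lem}

\begin{pf}
Pass to a further subsequence along which the averaged distributions of $(h^k,b^k)$ converge, and call the limit $\mu$. When we average (\ref{step}), the terms containing $u$ telescope and vanish in the limit.
\end{pf}

\begin{lem}\label{extend}
Let $\qq$ be a probe. Let $J$ be a nonempty set of states such that any two of them, equal or not, are joined by a path of $G_\qq$ of positive length within $J$. Then there is a probe $\qq'$, equal to $\qq$ on $J$, whose graph has just one terminal set, and that set contains $J$.
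\end{lem}

\begin{pf}
Call a move $(h,b)$ \emph{allowed} unless $h\in E\cup\{o\}$ and $b\neq q(h)$. We first show that allowed moves lead from any state to $J$. Take $j=o$ if $o\in J$, and otherwise take any $j\in J$.

In at most two steps we can reach a state whose last outcome is $dc$ or $dd$. From there append the $n$ outcomes of $j$ one at a time. None of these steps starts at $o$. Only the last can start in $E$, and it does so only if $j=ez$ for some $z$. In that case, by the choice of $j$, its predecessor in $J$ lies in $E$. So the play of Y in $z$ is the value of $\qq$ on $E$, and the step is allowed.

Let $\qq'=\qq$ on $J\cup E\cup\{o\}$. At any other state let $\qq'$ make the first move of a shortest allowed path to $J$. Then $G_{\qq'}$ has a path from every state to $J$. Hence every terminal set meets $J$, and so contains it.
\end{pf}

{\bfseries Remark:} Every test is therefore the only terminal set of some probe. It follows that for interior plans it makes no difference in Definition \ref{good} if we require the initial state to be $o$.
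\vspace{.4cm}

Now fix an agreeable $\pp$. The \emph{collapsed game} is played on $H\setminus\{o\}$. Its transition probabilities $\hat P(h'|h,b)$ are the original ones, except that each transition to $o$ is redirected to $e\,cd$. In effect, Y defects at $o$, and that round takes no time.

For $0<\lambda<1$ the contraction principle gives a unique solution $V_\lambda$ of
\begin{equation}\label{bell}
V_\lambda(h)=\max_b\ \sum_{h'}\hat P(h'|h,b)\,[\,r(h')+\lambda V_\lambda(h')\,],\qquad h\neq o.
\end{equation}

\begin{lem}\label{probe}
There is a probe $\qq$ such that $b=q(h)$ attains the maximum in (\ref{bell}) for all $h\neq o$.
\end{lem}

\begin{pf}
For $h\in E$ the sum in (\ref{bell}) equals
\[
p_h\,[\,r(cd)+\lambda V_\lambda(e\,cd)\,]+(1-p_h)\,[\,r(db)+\lambda V_\lambda(e\,db)\,].
\]
The first bracket does not depend on $b$, and the second does not depend on $h$. So the same $b$ serves for all three states of $E$.
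\end{pf}

\begin{pf}[Proof of Theorem \ref{A}]
Let $J$ be a terminal set of $\MM_\tau(\pp)$, and let Y play the test from an initial state in $J$. Then $s_Y-R$ has the sign of $D_{\tau,J}(\pp)$. As $J\neq\{o\}$, some outcome other than $cc$ has positive frequency, and so $s_X+s_Y<2R$ by (\ref{pd}). Hence the weak inequalities are necessary for Nash type, and the strict ones are necessary for a good plan.

For the converse, choose a sequence $\lambda\to1$ along which the probe $\qq$ of Lemma \ref{probe} is fixed. Along it $(1-\lambda)V_\lambda(h)$ converges to the long run mean of $r$ in the collapsed chain of $\pp$ and $\qq$, started at $h$. So $\gamma_\lambda=(1-\lambda)\max V_\lambda$ converges to $\gamma$, the largest stationary mean of $r$ on a terminal set of that chain.

The collapsed chain is the original chain of $\pp$ and $\qq$ with the visits to $o$ deleted. Since $r(o)=0$, the number $\gamma$ has the sign of the stationary mean of $r$ on some terminal set $J$ of the original chain. By Lemma \ref{extend}, $J$ is a terminal set of $\MM_\tau(\pp)$ for some test $\tau$. Thus the weak inequalities give $\gamma\leq0$, and the strict ones give $\gamma<0$.

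Put $u=V_\lambda$ off $o$, and $u(o)=r(cd)+u(e\,cd)$. Then $U(e,cc)=U(e,cd)=u(o)$, so both moves at $o$ have zero slack. For $h\neq o$, (\ref{bell}) gives
\begin{equation}\label{low}
\sigma(h,b)=V_\lambda(h)-\sum_{h'}\hat P(h'|h,b)\,[\,r(h')+V_\lambda(h')\,]\ \geq\ -\gamma_\lambda.
\end{equation}
Apply Lemma \ref{tele} and let $\lambda\to1$. For every limit distribution we obtain
\[
s_Y-R\ \leq\ \gamma\,(1-v_o).
\]
If $\gamma\leq0$, then $\pp$ is of Nash type. If $\gamma<0$, then $s_Y\geq R$ forces $v_o=1$, and so $s_X=s_Y=R$.
\end{pf}

Say that $u$ \emph{certifies} an agreeable plan $\pp$ when every move other than $(o,c)$ has positive slack.

\begin{cor}\label{cert}
An agreeable plan is good iff some $u$ certifies it.
\end{cor}

\begin{pf}
We always have $\sigma(o,c)=0$, so sufficiency follows from (\ref{id}). If $\pp$ is good, take the $u$ in (\ref{low}) with $\gamma_\lambda<0$, and increase $u(o)$ slightly.
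\end{pf}

\section{Every Test Is Needed}

The idea is to find a plan against which Y is indifferent between $c$ and $d$ at every state outside $E$, and then to break all of these ties independently. The plan is a perturbation of a memory-one equalizer of Boerlijst, Nowak and Sigmund [2]. The equalizer itself is not a suitable starting point, because the linearized equations below degenerate there.

We carry out the construction for any $\delta$ with $\delta_0<\delta\leq1$, where
\begin{equation}\label{d0}
\delta_0=\max\Big(\frac{T-R}{T-P},\ \frac{P-S}{R-S}\Big)<1.
\end{equation}
This condition allows us to choose $K$ with
\[
K>(T-R)/\delta,\qquad K>R-S,\qquad (1-\delta)K<R-P.
\]
For $\eps>0$ define
\[
y_{cd,0}=\frac{T-R}{\delta},\qquad y_{dc,0}=\frac{K-(R-S)-\eps}{\delta},\qquad y_{dd,0}=\frac{K-(R-P)}{\delta},
\]
and, for $z\neq cc$ and $0\leq j\leq n-2$,
\begin{equation}\label{rec}
y_{z,j+1}=\frac{\eps\,y_{z,j}}{\delta\,(K-y_{z,j})}.
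\end{equation}
As $\eps\to0$, the three numbers $y_{z,0}$ remain in a compact subset of $(0,K)$, while the others are positive and of size $O(\eps)$. We fix a sufficiently small $\eps$.

Every state $h\neq o$ ends in a unique word $z(cc)^j$ with $z\neq cc$, which we call its \emph{tail}. Define $\bar u(o)=0$, and $\bar u(h)=-y_{z,j}$ when $h$ has tail $z(cc)^j$. For $u=\bar u$ and all $w$ we have
\begin{equation}\label{Ubar}
U(w,cd)=0,\qquad U(w,dc)=-K+\eps,\qquad U(w,dd)=-K.
\end{equation}
Also, $U(e,cc)=0$, and $U(h^+,cc)=-\delta y_{z,j+1}$ when $h\notin E\cup\{o\}$ has tail $z(cc)^j$.

For $u$ near $\bar u$ and $h\neq o$, define the \emph{slopes} and the \emph{caps}
\[
m_b(h)=U(h^+,cb)-U(h^+,db),\qquad x_b(h)=\frac{u(h)-U(h^+,db)}{m_b(h)}.
\]
Then
\begin{equation}\label{cap}
\sigma(h,b)=m_b(h)\,(x_b(h)-p_h).
\end{equation}
At $\bar u$ we have $0<m_c(h)<m_d(h)=K$. Moreover, with $y=-\bar u(h)$ and $h\notin E\cup\{o\}$, the recursion (\ref{rec}) gives
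\begin{equation}\label{tie}
x_c(h)=\frac{K-\eps-y}{K-\eps-\eps y/(K-y)}=\frac{K-y}{K}=x_d(h)\in(0,1).
\end{equation}

\begin{lem}\label{ift}
Keep $u$ equal to $\bar u$ at the four states $ez$, $z\in\Omega$, and let its other $4^n-4$ values vary. Then the map
\[
u\ \mapsto\ \big(x_c(h)-x_d(h)\big)_{h\notin E\cup\{o\}}\ \in\ \R^{4^n-4}
\]
takes every neighborhood of $\bar u$ onto a neighborhood of $0$.
\end{lem}

\begin{pf}
There is nothing to prove for $n=1$. For $n\geq2$ we show that the derivative at $\bar u$ is injective, and apply the Inverse Function Theorem. Let $f:H\to\R$ vanish at the four states $ez$ and lie in the kernel.

Fix $h\notin E\cup\{o\}$, and let $x$ be the common value in (\ref{tie}). Differentiate the identity $u(h)=x_bU(h^+,cb)+(1-x_b)U(h^+,db)$ in the direction $f$. This gives
\[
m_b\,\dot x_b=f(h)-\delta\,[\,x f(h^+cb)+(1-x)f(h^+db)\,].
\]
Since $\dot x_c=\dot x_d$ and $m_c\neq m_d$, we can solve for $f(h)$:
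\begin{equation}\label{ker}
f(h)=\sum_{z\in\Omega}\kappa_z(h)\,f(h^+z),\qquad h\notin E\cup\{o\}.
\end{equation}
The coefficients depend only on the tail of $h$, and $\kappa_{cc}=\delta x\,m_d/(m_d-m_c)$ is not zero.

We claim that $f(h)=f(h')$ whenever $h$ and $h'$ share their last $k$ outcomes and these are not all $cc$. This is trivial for $k=n$, and we argue by downward induction. For $k<n$, the two states lie outside $E\cup\{o\}$ and have the same tail. For each $z$, the states $h^+z$ and $(h')^+z$ share their last $k+1$ outcomes. So (\ref{ker}) completes the step.

With $k=1$ the claim shows that $f(h)=f(ez)=0$ whenever $h$ ends in $z\neq cc$. Hence (\ref{ker}) reduces to $f(h)=\kappa_{cc}(h)f(h^+cc)$. For $j\leq n-2$, every state with tail $z(cc)^{j+1}$ has the form $h^+cc$, where $h\notin E\cup\{o\}$ has tail $z(cc)^j$. By induction on $j$, $f$ vanishes on all states other than $o$. Finally, $f(o)=0$ by assumption.
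\end{pf}

\begin{prop}\label{real}
Let $\qq$ be a probe and $C$ a set of states. If $\qq=d$ on $E$, assume that $e\,dc\notin C$. Then there are an interior plan $\pp$ and a function $u$ with $u(o)=0$ such that:
\begin{itemize}
\item[(i)] both moves at $o$ have zero slack;
\item[(ii)] for $h\neq o$ we have $\sigma(h,b)\geq0$, with equality iff $h\in C$ and $b=q(h)$;
\item[(iii)] all of the slopes $m_b(h)$, $h\neq o$, are positive.
\end{itemize}
\end{prop}

\begin{pf}
By Lemma \ref{ift} we can choose $u$ so that, at each $h\notin E\cup\{o\}$, the cap $x_{q(h)}(h)$ is strictly the smaller of the two. We take $u$ close enough to $\bar u$ that the slopes are positive, these caps lie in $(0,1)$, and $-K+\eps<u(h)<0$ on $E$.

The values at the states $ez$ have not changed. So $U(e,cc)=U(e,cd)=0$, which gives (i). For $h\in E$ it also gives
\[
x_b(h)=1-\frac{|u(h)|}{|U(e,db)|}.
\]
By (\ref{Ubar}) both caps lie in $(0,1)$ and $x_c(h)<x_d(h)$. This is the order we want if $\qq=c$ on $E$.

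If $\qq=d$ on $E$, decrease $u(e\,dc)$ by $2\eps/\delta$. Then $U(e,dc)=-K-\eps$, and so $x_d(h)<x_c(h)$ on $E$. The only other caps affected are those at $e\,dc$, and this state is not in $C$. These caps change by $O(\eps)$, so they remain in $(0,1)$.

In either case put $p_h=\min_b x_b(h)$ for $h\in C\setminus\{o\}$, and $p_h=\frac12\min_b x_b(h)$ for the other $h\neq o$. Then (ii) follows from (\ref{cap}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{B}]
Take $\delta=1$ and let $\tau=(C,\qq|_C)$ be a test. If $\qq=d$ on $E$, then no edge of $G_\qq$ enters $e\,dc$, and so this state is not in $C$. Let $\pp^\tau$ and $u$ be given by Proposition \ref{real}.

By (\ref{id}), $D_\tau(\pp^\tau)=0$ and $D_{\tau'}(\pp^\tau)\leq0$ for every test $\tau'=(C',\qq'|_{C'})$. If equality holds, then every move of $\tau'$ at a state other than $o$ is a move of $\tau$. If $o\in C'$, it is a successor of such a move, and so $o\in C$ as well. Thus $C'\subset C$ and $\qq'=\qq$ on $C'$. As $C$ is minimal, $\tau'=\tau$. We have shown that
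\begin{equation}\label{only}
D_\tau(\pp^\tau)=0,\qquad D_{\tau'}(\pp^\tau)<0\quad\mbox{for }\tau'\neq\tau.
\end{equation}

Now increase a single coordinate $p_h$, with $h\in C\setminus\{o\}$, by a small $t$, and keep $u$ fixed. By (\ref{id}) and (\ref{cap}), the test $\tau$ yields $s_Y-R=v_h\,m_{q(h)}(h)\,t$. Hence
\begin{equation}\label{grad}
\frac{\partial D_\tau}{\partial p_h}(\pp^\tau)>0\qquad\mbox{for all }h\in C\setminus\{o\}.
\end{equation}

(a) This follows from (\ref{only}) and (\ref{grad}) by continuity.

(b) The polynomial $D_\tau$ involves only the $p_h$ with $h\in C\setminus\{o\}$. It has degree at most one in each, because $p_h$ occurs in just one row of $\MM_\tau$. Suppose that $D_\tau=FG$, with $F(\pp^\tau)=0$. By (\ref{grad}), $F$ involves every one of these variables, and so $G$ is constant. Thus $D_\tau$ is irreducible. By (\ref{only}) no two of the polynomials are proportional.

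Near $\pp^\tau$, every zero of $D_\tau$ is a boundary point both of the good plans and of the plans of Nash type. So $g=g_1\cdots g_m$ vanishes at all of these zeros. Fix $h\in C\setminus\{o\}$ and write $D_\tau=Ap_h+B$, with $A$ and $B$ free of $p_h$. Division gives $A^kg=QD_\tau+G_0$ for some $k$, with $G_0$ free of $p_h$. Since $A(\pp^\tau)\neq0$, the polynomial $G_0$ vanishes on an open set, and so it is zero. The irreducible polynomial $D_\tau$ does not divide $A$. It therefore divides some $g_i$.

(c) By Theorem \ref{A} the $N_n$ tests suffice. Now consider any finite family which suffices. Against interior plans a fixed trial produces a finite Markov chain whose graph does not depend on $\pp$. So its limit distribution $\mu$ on the moves is continuous in $\pp$, and the support of $\mu$ does not depend on $\pp$.

Given $\tau$, some trial of the family exposes a sequence of plans converging to $\pp^\tau$. Its support contains a move at a state other than $o$, since otherwise it would always yield $s_Y=R$. At $\pp^\tau$ it yields $s_Y\geq R$. So by (\ref{id}) all the moves in its support at states other than $o$ belong to $\tau$.

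By stationarity, each successor of a move in the support has positive frequency, and if $o$ is entered from $E$ then $\mu(o,d)>0$. As $C$ is strongly connected, the support contains every move of $\tau$. Thus the support determines $\tau$, and different tests require different trials.
\end{pf}

\section{Counting the Tests}

In this section we prove Theorem \ref{C}. There are $2^{4^n-3}$ probes, and by Lemma \ref{extend} each test is the only terminal set of one of them. This gives the upper bound. We have already seen that $N_1=2$.
\vspace{.4cm}

\begin{pf}[Proof of the lower bound]
Let $n\geq4$ and $k=\lfloor n/2\rfloor$. Call $w\in\Omega^{n-1}$ \emph{marked} if Y defects in its first $k$ rounds. Call it \emph{free} if it is not marked, it is not $e$, and X cooperates in at least one of its rounds. The proportion of free words tends to $1$.

We define a random probe. It defects on $E\cup\{o\}$. If $w\neq e$ is not free, then $q(zw)$ is the play of X in the outcome $z$. For the free words $w$, the functions $z\mapsto q(zw)$ are independent and uniformly distributed among the $14$ nonconstant functions from $\Omega$ to $\{c,d\}$.

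Once X has defected $n$ times in succession, Y defects for as long as he continues. So there is a path from every state to $(dd)^n$. Hence $G_\qq$ has just one terminal set $C$, which consists of the states accessible from $(dd)^n$.

If $w$ is marked, then every state $w\,ab$ lies in $C$. To see this, observe that it has the predecessor $(bd)\,w$, whose first $n-1$ outcomes again form a marked word. After $n$ such steps backward, Y defects throughout the state. After $n$ more, the state is $(dd)^n$.

Now choose a state uniformly at random and walk backward from it. From $w\,ab$, with $w$ free, go to $zw$, where $z$ is uniform among the outcomes with $q(zw)=b$. Stop when the prefix $w$ is not free or has occurred before. At a new free prefix, $z$ is uniform on $\Omega$ given the past, because the set of $14$ functions is invariant under permutations of $\Omega$. So until the walk stops, its prefixes are distributed as the successive windows of length $n-1$ in a sequence of independent uniform outcomes.

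Consider the first $L=n^22^k$ of these windows.
\begin{itemize}
\item Two of them are equal with probability at most $L^24^{1-n}$.
\item In one of them the plays of X are all alike with probability at most $2L\,2^{1-n}$.
\item None of them is marked with probability at most $(1-2^{-k})^{\lfloor L/k\rfloor}$.
\end{itemize}
The sum $\theta_n$ of these bounds tends to $0$. Outside the three events, the walk stops at a marked prefix, and so the starting state lies in $C$. Thus $\Ex\,|H\setminus C|\leq\theta_n4^n$.

By Markov's inequality at least half of our probes have $|H\setminus C|\leq2\theta_n4^n$. Any one such test comes from at most $2^{2\theta_n4^n}$ probes. With $F$ the number of free words, we conclude that $N_n\geq\frac12\,14^F\,2^{-2\theta_n4^n}$.
\end{pf}

\begin{pf}[Proof that $N_2=2043$]
Number the outcomes $cc,cd,dc,dd$ as $1,2,3,4$, and let $\beta$ be the play of the probe on $E$. For $zw\neq o$ the successors of the move $(zw,b)$ depend only on the \emph{node} $wb$. A test specifies, for each node that it uses, the plays at these successors. That is, it chooses the next nodes, as follows.
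\begin{itemize}
\item A node $wd$ chooses one of $2c,2d$ and one of $4c,4d$.
\item A node $wc$ with $w\neq1$ leads to the \emph{root} $1\beta$, and chooses one of $3c,3d$.
\item The node $1c$ chooses one of $3c,3d$ and, by way of $o$, one of $2c,2d$.
\end{itemize}
One test, that of permanent defection, uses only $2d$ and $4d$. Every other test uses the root. These other tests correspond to the systems of choices on the nodes accessible from the root in which $\{2d,4d\}$ does not occur as a closed set. We count only such systems.

Let $A$ be the set of nodes among $2c,2d,4c,4d$ which are reached from the root by passing only through $2d$ and $4d$. It contains $2c$ or $4c$. Let $a_\beta$ be the number of ways of making the choices which produce $A$. Let $k$ be the number of $c$ nodes in $A$, plus one if $\beta=c$. These $k$ nodes choose between $3c$ and $3d$, as does $3c$ if it is reached. There is one way to avoid $3d$, and there are $2^{k+1}-2$ ways to reach it.

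If $3d$ is reached, then it and any newly reached nodes among $2d,4d$ must choose. Suppose that $f$ of their choices reach no new node among $2c,4c$, and that $g$ of them do. A new $c$ node must itself choose, and this replaces the factor $2^{k+1}-2$ by $2^{k+2}-3$. So the number of completions of $A$ is
\[
t_\beta=1+(2^{k+1}-2)f+(2^{k+2}-3)g.
\]
Listing the four choices of each $d$ node gives the table below. A starred row also includes the set obtained by interchanging $2$ and $4$.
\[
\begin{array}{|l||c|c||c|c||c|c|}\hline
A & f & g & a_d & t_d & a_c & t_c\\ \hline\hline
\{2c\} & 5 & 29 & 0 & - & 1 & 408\\
\{2c,4c\} & 34 & 0 & 1 & 205 & 0 & -\\
\{2d,4c\}^* & 3 & 7 & 2 & 42 & 1 & 110\\
\{2c,2d,4c\}^* & 10 & 0 & 2 & 61 & 1 & 141\\
\{2d,4c,4d\}^* & 2 & 2 & 8 & 15 & 4 & 39\\
\{2c,2d,4c,4d\} & 4 & 0 & 21 & 25 & 3 & 57\\ \hline
\end{array}
\]
Hence $N_2=1+\sum a_dt_d+\sum a_ct_c=1+1056+986=2043$.
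\end{pf}

\section{Good Plans with Discounting}

Now let $0<\delta<1$ and start the game at $h^0=o$. The payoffs are the normalized discounted sums, so that
\[
s_Y-R=(1-\delta)\sum_{k\geq0}\delta^k\,\Ex\,r(h^{k+1}).
\]
We define Nash type and good plans as before, using these payoffs and this initial state. When $u(o)=0$, summing (\ref{step}) gives
\begin{equation}\label{did}
s_Y-R=-(1-\delta)\sum_{k\geq0}\delta^k\,\Ex\,\sigma(h^k,b^k).
\end{equation}

A \emph{rooted test} is a pair $\tau=(C,\qq|_C)$, where $\qq$ is a probe and $C$ consists of $o$ and the states accessible from it in $G_\qq$. Let $D^\delta_\tau(\pp)$ be the determinant of $I-\delta\MM_\tau(\pp)$ after the column of $o$ has been replaced by $r$. By Cramer's Rule it is a positive multiple of $s_Y-R$ when Y plays $\tau$. By Lemma \ref{extend} there are at least $N_n$ rooted tests. For $n=1$ there are two, and they give the inequalities of [6].

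\begin{theo}\label{disc}
Let $\delta_0$ be given by (\ref{d0}).
\begin{itemize}
\item[(a)] An agreeable plan is of Nash type iff $D^\delta_\tau(\pp)\leq0$ for all rooted tests $\tau$. It is good iff all of these inequalities are strict.
\item[(b)] If $\delta>\delta_0$, then parts (a) and (b) of Theorem \ref{B} hold for the rooted tests and the polynomials $D^\delta_\tau$.
\item[(c)] If $\delta\leq\delta_0$, then one of the strict inequalities follows from the others.
\end{itemize}
\end{theo}

\begin{pf}
(a) A rooted test begins with the outcome $cd$, and so it gives $s_X+s_Y<2R$. This proves necessity.

For sufficiency take $V=V_\delta$ and the probe $\qq$ of Lemma \ref{probe}. Put $B=r(cd)+\delta V(e\,cd)$. Define $u(o)=0$, and $u=V-B/\delta$ elsewhere. Then $U(e,cc)=U(e,cd)=0$, so both moves at $o$ have zero slack. For $h\neq o$, (\ref{bell}) gives
\[
\sigma(h,b)\geq-B(1-\delta)/\delta,\qquad\mbox{with equality for }b=q(h).
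\]
Applying (\ref{did}) to $\qq$, we see that $B$ has the sign of $D^\delta_\tau(\pp)$ for the rooted test $\tau$ of $\qq$. If $B\leq0$, then (\ref{did}) gives $s_Y\leq R$ for every plan of Y. If $B<0$, equality requires that the play never leave $o$.

(b) Proposition \ref{real} applies to a rooted test, since $e\,dc$ is not accessible when $\qq=d$ on $E$. If every move of a rooted test $\tau'$ is a move of $\tau$, then $\tau'=\tau$. So (\ref{did}) yields (\ref{only}) and (\ref{grad}) for the polynomials $D^\delta_\tau$. These again have degree at most one in each variable, and the rest of the proof is unchanged.

(c) If $\delta\leq(T-R)/(T-P)$, then permanent defection earns at least $(1-\delta)T+\delta P\geq R$. Its strict inequality never holds, and so the others are redundant.

Now let $\delta\leq(P-S)/(R-S)$. Let $\tau$ be the rooted test which defects only at $o$. Assume the strict inequalities for the probes which defect on $E$; none of these gives $\tau$. Let $W(h)$ be the largest expected value of $\sum_k\delta^k r(h^{k+1})$, starting from $h$, when Y is required to defect on $E\cup\{o\}$. It is attained by such a probe, and so
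\[
W(o)=r(cd)+\delta W(e\,cd)<0.
\]
Since Y may defect forever,
\[
r(dd)+\delta W(e\,dd)\ \geq\ (P-R)/(1-\delta)\ \geq\ S-R.
\]
Hence $u=W-W(o)$ satisfies $u(h)\geq(1-p_h)(S-R)$ on $E$. It also satisfies $\sigma(h,c)\geq0$ for $h\notin E\cup\{o\}$.

For $h\neq o$, let $Z(h)$ be the expected value of the same sum when Y cooperates and we stop on reaching $o$. No term is positive, and so $Z(h)\leq(1-p_h)(S-R)\leq u(h)$ on $E$. At the other states $Z-u$ is at most $\delta$ times an average of its own values. Therefore $Z\leq u$ on $H\setminus\{o\}$. Each excursion of $\tau$ from $o$ thus has discounted value
\[
r(cd)+\delta Z(e\,cd)\ \leq\ (1-\delta)W(o)\ <\ 0,
\]
and so $D^\delta_\tau(\pp)<0$.
\end{pf}

{\bfseries Remark:} When $T+S\geq R+P$, as in the donation game, we have $\delta_0=(T-R)/(T-P)$. The list is then minimal for every $\delta$ at which good plans exist.

\section{The Geometry of the Good Plans}

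We return to long run average payoffs. For $n=1$ the good plans form a convex set [1]. For longer memory, convexity fails but contractibility remains. For a related result, on connectedness in decision problems with a single player, see M\"uller and Mont\'ufar [10].

\begin{theo}\label{shape}
For every $n$, the good plans form a contractible, relatively open subset $\mathcal G$ of the cube of agreeable plans. For $n\geq2$, and for all payoffs, there are two good plans whose average is not of Nash type.
\end{theo}

\begin{pf}
The set of pairs $(\pp,u)$ such that $u$ certifies $\pp$ is relatively open. Its slices are convex when either variable is fixed. By Corollary \ref{cert} one of its projections is $\mathcal G$, which is therefore relatively open. It is nonempty by (\ref{only}) and (\ref{grad}). Call the other projection $\mathcal U$.

Using partitions of unity we obtain continuous maps $\phi:\mathcal G\to\mathcal U$ and $\psi:\mathcal U\to\mathcal G$ such that $\phi(\pp)$ certifies $\pp$ and $u$ certifies $\psi(u)$. The segment from $\pp$ to $\psi(\phi(\pp))$ is certified by $\phi(\pp)$. So $\psi\circ\phi$ is homotopic to the identity, and it suffices to contract $\mathcal U$.

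If $u$ certifies $\pp$ and $u'$ certifies $\pp'$, then $\min(u,u')$ certifies the plan which uses $p_h$ where $u(h)\leq u'(h)$ and $p'_h$ elsewhere. Also, adding a constant to $u$ does not change the slacks. Fix $u_0\in\mathcal U$ and let $a=\|u-u_0\|_\infty$. Then
\[
\min\big(u+ta,\ u_0+(1-t)a\big),\qquad 0\leq t\leq1,
\]
contracts $\mathcal U$ to $u_0$.

For the second statement we may take $n=2$, since a memory-two plan is also a memory-$n$ plan. Fix $0<\rho<(R-P)/(T-P)$ and a small $\eta>0$. Define two agreeable plans by
\[
p'_{cd,cd}=p''_{cd,cd}=1-\eta,\qquad p'_{dd,cd}=1,\qquad p''_{dd,dd}=\rho,
\]
with all other entries at states $h\neq o$ equal to $0$. Neither plan enters $o$ from another state, so $o$ is transient against every probe.

Under $\pp'$, X eventually defects against any probe and then never cooperates again. So $s_Y\leq P$. Under $\pp''$ the state $(cd,cd)$ is entered only from itself and is transient. So X cooperates with frequency at most $\rho$, and $s_Y\leq\rho T+(1-\rho)P<R$. By Theorem \ref{A} both plans are good.

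Let Y always defect against $\frac12(\pp'+\pp'')$. The stationary weights of $(cd,cd)$, $(cd,dd)$, $(dd,cd)$, $(dd,dd)$ are proportional to $1/(2\eta),\ 1,\ 1,\ 2/\rho$. As $\eta\to0$, $s_Y$ tends to $T>R$.
\end{pf}

Two matters are left open by our results.

\begin{ques}
Does $4^{-n}\log_2N_n$ converge, and if so, to which number between $\frac14\log_214$ and $1$? When $T+S<R+P$, which rooted tests are needed in the range $(T-R)/(T-P)<\delta\leq(P-S)/(R-S)$?
\end{ques}

\section*{References}

\begin{itemize}
\item[1.] E. Akin, (2016) The iterated Prisoner's Dilemma: good strategies and their dynamics, in I. Assani (ed.), \emph{Ergodic Theory: Advances in Dynamical Systems}, De Gruyter, Berlin, 77--107. arXiv:1211.0969.

\item[2.] M. Boerlijst, M. Nowak, K. Sigmund, (1997) Equal pay for all prisoners, Amer. Math. Monthly {\bfseries 104:} 303--305.

\item[3.] N. Glynatsi, E. Akin, M. Nowak, C. Hilbe, (2024) Conditional cooperation with longer memory, PNAS {\bfseries 121}. arXiv:2402.02437.

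\item[4.] C. Hilbe, L. Martinez-Vaquero, K. Chatterjee, M. Nowak, (2017) Memory-$n$ strategies of direct reciprocity, PNAS {\bfseries 114:} 4715--4720.

\item[5.] C. Hilbe, M. Nowak, K. Sigmund, (2013) Evolution of extortion in iterated Prisoner's Dilemma games, PNAS {\bfseries 110:} 6913--6918.

\item[6.] C. Hilbe, A. Traulsen, K. Sigmund, (2015) Partners or rivals? Strategies for the iterated prisoner's dilemma, Games Econ. Behav. {\bfseries 92:} 41--52.

\item[7.] F. Lesigang, C. Hilbe, N. Glynatsi, (2025) Can I afford to remember less than you? Best responses in repeated additive games, Economics Letters.

\item[8.] ---, (2026) Characterisation of reactive Nash equilibria in repeated additive games, arXiv:2606.27653.

\item[9.] R. Levinsk\'y, A. Neyman, M. Zelen\'y, (2020) Should I remember more than you? Best responses to factored strategies, Int. J. Game Theory {\bfseries 49:} 1105--1124.

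\item[10.] J. M\"uller, G. Mont\'ufar, (2021) The geometry of memoryless stochastic policy optimization in infinite-horizon POMDPs, arXiv:2110.07409.

\item[11.] W. Press, F. Dyson, (2012) Iterated Prisoner's Dilemma contains strategies that dominate any evolutionary opponent, PNAS {\bfseries 109:} 10409--10413.

\item[12.] M. Puterman, \emph{Markov Decision Processes}, Wiley, New York, NY, 1994.

\item[13.] A. Stewart, J. Plotkin, (2016) Small groups and long memories promote cooperation, Sci. Rep. {\bfseries 6:} 26889. arXiv:1407.1022.

\item[14.] M. Ueda, (2021) Memory-two zero-determinant strategies in repeated games, R. Soc. Open Sci. {\bfseries 8}. arXiv:2011.06772.
\end{itemize}

\end{document}
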